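\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\bx}{\mathbin{\square}}

\begin{document}
\title{Graham's Pebbling Inequality\\ with One Arbitrary Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pebbling move takes two pebbles off a vertex of a graph and puts one on a neighbor. The pebbling number $\pi(G)$ is the least number of pebbles that, however they are placed, allow any chosen vertex to be reached by such moves. Graham conjectured that $\pi(G\bx H)\le\pi(G)\pi(H)$. We give two conditions on $H$, each of which guarantees this inequality for \emph{every} connected graph $G$. One is that $H$ has diameter at most $d$ and connectivity at least $2^{3d+16}$. The other is that $H$ is a sufficiently large and sufficiently good expander. As a corollary, almost every graph satisfies Graham's inequality with all $G$ simultaneously, and so does almost every regular graph of any large fixed degree. The results also hold for weighted cover pebbling, with an arbitrary non-negative weight function on $G$.
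\end{abstract}

\section{Introduction}

Let pebbles be distributed over the vertices of a connected graph. A pebbling move discards one pebble from a vertex in order to carry a second one to a neighbor. Chung~\cite{ch} introduced the pebbling number $\pi(G)$, the least $N$ such that every distribution of $N$ pebbles can bring a pebble to any prescribed vertex. She also recorded Graham's conjecture, which has been the central problem of the subject: Cartesian products should satisfy
\begin{equation}\label{graham}
\pi(G\bx H)\le\pi(G)\pi(H).
\end{equation}

Crull et al.~\cite{cr} replaced the single target by a weight function $W$ and defined the weighted cover pebbling number $\Phi_W(G)$. Vuong and Wyckoff~\cite{vw} and Sj\"ostrand~\cite{sj} computed it for strictly positive $W$, and the resulting formula gives the analogue of \eqref{graham} for positive weight functions. The pebbling number concerns weight functions with zeros, where that formula fails. Herscovici, Hester and Hurlbert~\cite{hhh} conjectured the product inequality for all weight functions.

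Earlier proofs of \eqref{graham} place conditions on both factors. Chung~\cite{ch} and Moews~\cite{mo} allow $H$ to be a complete graph or a tree, provided that $G$ has the $2$-pebbling property. Czygrinow and Hurlbert~\cite{czh} treat two graphs of the same order $m$, both of minimum degree at least a constant times $m/\log m$. They rely on the theorem of Czygrinow, Hurlbert, Kierstead and Trotter~\cite{chkt} that a graph of diameter $d$ and connectivity at least $2^{2d+3}$ is \emph{Class 0}, meaning that its pebbling number equals its order. Pleanmani~\cite{pl} allows any $G$, but takes $H$ to be a complete graph whose order is large in terms of $G$. For arbitrary factors, Asplund, Hurlbert and Kenter~\cite{ahk} proved \eqref{graham} up to a factor of $2$. As far as we know, no graph $H$ with an edge has been shown to satisfy \eqref{graham} for all $G$.

We show that almost every graph $H$ does so. Theorem~\ref{connected} treats graphs whose connectivity is large in terms of their diameter $d$. For these it gives the stronger bound
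\[
\pi(G\bx H)-|G||H|\le 2^{d+8}\bigl(\pi(G)-|G|\bigr),
\]
which is best possible apart from the factor $2^8$. Theorem~\ref{expander} treats expanders, which may have bounded degree. Neither theorem assumes anything about $G$ beyond connectedness, and both allow an arbitrary weight function on $G$. They do not decide \eqref{graham} when neither factor is of these kinds.

\section{Preliminaries}

Graphs are finite and simple, and $|G|$ is the order of $G$. Throughout, $G$ and $H$ are connected, $n=|G|$ and $m=|H|$. For a vertex set $S$, we write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$.

\begin{definition}
\emph{Distributions} and \emph{weight functions} are non-negative integer functions on the vertices of a graph, and $|D|=\sum_vD(v)$. A distribution $D$ \emph{covers} $W$ if pebbling moves can turn it into a distribution that is at least $W$ everywhere. We write $\Phi_W(G)$ for the least $N$ such that all distributions of $N$ pebbles on $G$ cover $W$.
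\end{definition}

Thus $\pi(G)$ is the maximum of $\Phi_W(G)$ over all $W$ with $|W|=1$. From now on $W$ is a nonzero weight function on $G$, $r$ is a vertex of $H$, and
\[
e=\Phi_W(G)-n .
\]

\begin{definition}
In $G\bx H$, the \emph{row} of $h$ is $V(G)\times\{h\}$ and the \emph{column} of $g$ is $\{g\}\times V(H)$. The weight function $W^r$ agrees with $W$ on the row of $r$ and vanishes elsewhere.
\end{definition}

\begin{definition}
Let $D$ be a distribution on a graph $\Gamma$. A vertex $v$ is \emph{empty} if $D(v)=0$, and \emph{occupied} otherwise. It holds $\lfloor D(v)/2\rfloor$ \emph{pairs}, and all of its pebbles but the first are \emph{spare}. We write $Z$ for the set of empty vertices and $X$ for the total number of pairs. A \emph{batch} of size $s$ is a set of $s$ pebbles on one vertex; different batches are always disjoint.

The graph $\Gamma_D$ is obtained by replacing each $v$ with $D(v)\ge2$ by $\lfloor D(v)/2\rfloor$ non-adjacent copies of $v$, each with the neighbors of $v$. We write $B$ for the set of all these copies, so $|B|=X$.
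\end{definition}

If a path consists of occupied vertices and starts at a vertex with a spare pebble, then moving along it delivers a pebble to any chosen neighbor of its last vertex. This is called a \emph{slide}.

\begin{definition}
A \emph{$(q,j)$-tree} at a vertex $v$ is a sequence of vertex sets $L_0=\{v\},L_1,\dots,L_j$, called \emph{levels}, with $|L_i|=q^i$. Each vertex of $L_{i+1}$ is assigned an adjacent \emph{parent} in $L_i$, so that each vertex of $L_i$ has $q$ children. Different levels may overlap. The vertices of $L_j$ are the \emph{leaves}.
\end{definition}

\begin{definition}
Let $\mu\ge1$ and $0<\Lambda\le|\Gamma|/4$. The graph $\Gamma$ is a \emph{$(\mu,\Lambda)$-expander} if
\[
|N(S)|\ge\min\{\mu|S|,\Lambda\}\qquad\text{whenever }|S|\le|\Gamma|/2.
\]
\end{definition}

\begin{observation}\label{obs}
The following statements hold.
\begin{enumerate}
\item Every distribution on $\Gamma$ satisfies $2X\ge|Z|+|D|-|\Gamma|$.
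\item We have $|W|\le e+1$.
\item If $H$ is $k$-connected, so is $G\bx H$. If $\Gamma$ is $k$-connected, so is $\Gamma_D$.
\item Given disjoint paths in $\Gamma_D-Z$ that start in $B$, the corresponding slides can all be performed in $\Gamma$.
\item A $(q,\Lambda)$-expander, with $q\ge2$ an integer, has a $(q,j)$-tree at every vertex whenever $q^j\le\Lambda$.
\end{enumerate}
\end{observation}

\begin{proof}
Item 1 holds because each occupied vertex has at most one pebble outside its pairs.

For item 2, suppose first that $W$ is positive. The stacking theorem~\cite{vw,sj} states that $\Phi_W(G)=\max_v\sum_uW(u)2^{\operatorname{dist}(u,v)}$, which is at least $|W|+n-1$. Otherwise, put $2|W|-1$ pebbles on one vertex outside the support of $W$, one pebble on every other such vertex, and none on the support. This uses at least $n+|W|-2$ pebbles. The number of pebbles on the support plus the number of pairs off it starts at $|W|-1$ and never increases, so $W$ is not covered.

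For item 3, deleting fewer than $k$ vertices from $G\bx H$ leaves every column connected and some row intact. Also, adding a vertex with at least $k$ neighbors preserves $k$-connectivity. For item 4, allot two pebbles to each vertex of $B$ and one to every other vertex of $\Gamma_D-Z$. Item 5 follows from Hall's theorem, one level at a time.
\end{proof}

We use Menger's theorem, as~\cite{chkt} does, to find disjoint slides. We also use its fan form: if $u$ is a vertex of a $k$-connected graph and $|T\setminus\{u\}|\ge k$, then there are $k$ paths from $u$ to distinct vertices of $T\setminus\{u\}$, disjoint except at $u$, with no interior vertex in $T$.

\section{Principal Results}

The first lemma is the only place where we use the definition of $\Phi_W(G)$ to make pebbling moves. It runs the same solution in several rows and combines the results just before the last move.

\begin{lemma}\label{double}
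Let $H$ have diameter at most $d$, and let $L$ be the set of leaves of a $(2,j)$-tree at $r$. Suppose that a distribution on $G\bx H$ contains the following disjoint sets of pebbles:
\begin{enumerate}
\item[(a)] one pebble on $(g,h)$ for every $h\in L$ and every $g$ outside a set of $\zeta$ exceptional vertices of $G$;
\item[(b)] at least $2e+1+\zeta$ batches of size $2^{j+d}$.
\end{enumerate}
Then the distribution covers $W^r$.
\end{lemma}

\begin{proof}
Define a distribution $F$ on $G$ as follows. Put one pebble on each vertex that is neither exceptional nor in the support of $W$. Add one pebble on $g$ for each batch in the column of $g$. The support has at most $e+1$ vertices, so $|F|\ge n+e$ and $F$ covers $W$.

Fix a covering sequence of moves, and at its end mark $W(v)$ pebbles on each vertex $v$. Regard the pebble produced by a move as descending from the two pebbles consumed. Different marked pebbles descend from disjoint sets of pebbles of $F$, so we may treat them separately.

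Consider a marked pebble on $v$. If it is an original pebble of $F$, then it represents a batch in the column of $v$, and this batch sends a pebble to $(v,r)$. Otherwise it was produced by a move from some neighbor $u$ of $v$. Each batch represented among its ancestors can send one pebble to each of the $2^j$ rows of $L$ without leaving its column. Together with (a), this puts a copy of all the ancestors in every row of $L$. In each such row, repeat the moves that produced the marked pebble, omitting the last one. We obtain two pebbles on $(u,h)$ for every $h\in L$. Moving from children to parents in the column of $u$ now gives two pebbles on $(u,r)$, and one more move reaches $(v,r)$.
\end{proof}

It remains to form batches while leaving the rows of $L$ nearly full. In a highly connected graph the next lemma does this, however many pairs there are and however they are scattered.

\begin{lemma}\label{gather}
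Let $s\ge4$ be an integer and let $\Gamma$ be $k$-connected, where $k\ge2^{12}s^3$. Let $B$ and $Z$ be disjoint vertex sets with $|Z|+k<16|B|$. For $Y\subseteq V(\Gamma)$, let $f(Y)$ be the maximum number of disjoint paths in $\Gamma-Z$ that start in $B$ and end at a vertex with a neighbor in $Y$. Then $f(Y)-s|Y|\ge|B|/16$ for some $Y$.
\end{lemma}

\begin{proof}
Choose $Y$ to maximize $f(Y)-2s|Y|$. The maximum is non-negative, so $f(Y)-s|Y|\ge f(Y)/2$. We may therefore assume that $f(Y)<|B|/2$. Let $\mathcal P$ be a family of $f(Y)$ paths as in the statement, each meeting $B$ only in its first vertex. Let $U$ be the set of vertices of $B$ on none of them, so $|U|>|B|/2$.

For $w\in U$ we have $f(Y\cup\{w\})\le|\mathcal P|+2s$. By Menger's theorem, some set $S_w$ of at most $|\mathcal P|+2s$ vertices outside $Z$ meets all paths in $\Gamma-Z$ from $B$ to a neighbor of a vertex of $Y\cup\{w\}$. Let $A_w$ be the set of vertices of $\Gamma-Z-S_w$ that are not joined to $B$ in that graph. Then $A_w\cap B=\emptyset$, and
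\begin{equation}\label{side}
\text{any vertex outside $Z$ with a neighbor in $A_w\cup\{w\}$ lies in $A_w\cup S_w$.}
\end{equation}
Every path of $\mathcal P$ meets $S_w$. Call its last vertex in $S_w$ \emph{principal} for $w$; all later vertices of the path lie in $A_w$. At most $2s$ vertices of $S_w$ are not principal for $w$. In particular, $|S_w\cap U|\le2s$.

Define the \emph{depth} of a vertex $v$ to be the number of $w\in U$ with $v\in A_w$. Let $T$ consist of the vertices of $\bigcup_wS_w$ of depth at most $4s$. Along a path of $\mathcal P$, the $i$th vertex that is principal for some $w$ has depth at least $i-1$. Hence
\[
|T|\le(4s+1)|\mathcal P|+2s|U|\le(4s+1)|B|.
\]
Choose $T'\supseteq T\cup Z$ with $k+1\le|T'|\le(4s+17)|B|\le9s|B|$.

Call $u\in U$ \emph{light} if it belongs to at most $4s$ of the sets $S_w$. At least half of the vertices of $U$ are light. For each light $u$, take a fan of $k$ paths from $u$ to $T'$. Let $u=v_0,v_1,\dots$ be one of these paths. We claim that every interior vertex $v_i$ satisfies:
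\begin{enumerate}
\item[(i)] if $v_i\in A_w$, then $u\in S_w$;
\item[(ii)] $v_i$ lies in no $S_w$;
\item[(iii)] $v_i\in A_u$.
\end{enumerate}
We use induction on $i$. If $v_i\in A_w$, then $v_{i-1}\in A_w\cup S_w$ by \eqref{side}. For $i=1$ this gives $u\in S_w$, since $u\in B$. For $i>1$ the same conclusion follows from (ii) and (i) for $v_{i-1}$. This proves (i). So $v_i$ has depth at most $4s$, and (ii) follows because $v_i\notin T$. Finally, $v_{i-1}\in A_u\cup\{u\}$, so \eqref{side} and (ii) give (iii).

By (iii) and the bound on depth, every vertex is interior to at most $4s$ paths in all the fans together.

Form $Y'$ by keeping each vertex of $T'$ independently with probability $16s/k$. Call a light vertex \emph{served} if at least $8s$ of its fan paths end in $Y'$. By Chebyshev's inequality, each light vertex is served with probability at least $3/4$. Let $N$ be the number of served vertices. Suppose that a set $S$ meets all paths in $\Gamma-Z$ from $B$ to a neighbor of a vertex of $Y'$. Each served vertex outside $S$ then has $8s$ fan paths with an interior vertex in $S$. Thus $8s(N-|S|)\le4s|S|$, and Menger's theorem gives $f(Y')\ge2N/3$. Therefore
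\[
\mathbb E\bigl(f(Y')-s|Y'|\bigr)\ge\frac23\cdot\frac34\cdot\frac{|B|}4-\frac{144s^3}{k}|B|\ge\frac{|B|}{16}.\qedhere
\]
\end{proof}

\begin{theorem}\label{connected}
Let $H$ have diameter at most $d$ and connectivity at least $2^{3d+16}$. Then for every connected graph $G$, every nonzero weight function $W$ on $G$, and every $r\in V(H)$,
\[
\Phi_{W^r}(G\bx H)\le nm+2^{d+8}\bigl(\Phi_W(G)-n\bigr)\le m\,\Phi_W(G).
\]
\end{theorem}

\begin{proof}
Put $k=2^{3d+16}$ and $s=2^{d+1}$. The second inequality holds because $m>k$. For the first, let $D$ have $nm+2^{d+8}e$ pebbles. Then
\[
2X\ge|Z|+2^{d+8}e.
\]

Suppose first that $X\le k/4$. If $e\ge1$, then $X\ge e+1\ge|W|$. If $e=0$, then $|W|=1$ and we may assume that the target is empty, so again $X\ge|W|$. Since $|Z|\le k/2$, the graph $(G\bx H)_D-Z$ is $(k/2)$-connected, and each target vertex has at least $k/2$ neighbors in it. Choose distinct such neighbors, one for each of the $|W|$ pebbles required. Menger's theorem links them to $B$ by disjoint paths, and the corresponding slides cover $W^r$.

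Suppose next that $X>k/4$. The number of empty vertices plus the number of pairs is at most $3X$, and $r$ has at least $k$ neighbors. So $r$ has neighbors $h_1,h_2$ whose two rows contain at most $6X/k$ empty vertices and pairs in total. These are the leaves of a $(2,1)$-tree at $r$.

The graph $\Gamma=G\bx(H-\{h_1,h_2\})$ is $(k-2)$-connected and holds at least $2X/3$ pairs. We have $k-2\ge2^{12}s^3$ and $|Z|+k\le6X$, so Lemma~\ref{gather} applies to $\Gamma_D$. Perform the $f(Y)$ slides that it provides. Each vertex of $Y$ divides the pebbles it receives into batches of size $s$, leaving fewer than $s$ over. This produces at least $X/(24s)$ batches and does not touch the rows of $h_1$ and $h_2$.

At most $\zeta\le6X/k$ columns have an empty vertex in those rows, and
\[
2e+1+\zeta\le\frac{X}{32s}+\frac{4X}{k}+\frac{6X}{k}\le\frac{X}{24s}.
\]
By Lemma~\ref{double}, $D$ covers $W^r$.
\end{proof}

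We turn to expanders. Here $r$ may have bounded degree, so we need a deeper tree and a different way of forming batches. The pruning argument in part (b) below is standard; see~\cite{kr}.

\begin{lemma}\label{core}
Let $H$ be a $(\mu,\Lambda)$-expander.
\begin{enumerate}
\item[(a)] For connected $G$, the product $G\bx H$ is a $(\mu,\Lambda)$-expander.
\item[(b)] If $\mu\ge2$ and $Z\subseteq V(H)$ has $|Z|\le\Lambda/8$, then there is a set $C$, disjoint from $Z$, that omits at most $2|Z|$ vertices and induces a $(\mu/2,\Lambda/4)$-expander. We call $C$ a \emph{core} for $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $|S|\le nm/2$ and $|N(S)|<\Lambda$. If a column has $t\le m/2$ vertices in $S$, then it has at least $\mu t$ vertices in $N(S)$, and in particular $t<\Lambda$. At least one column is of this kind. If all are, then $|N(S)|\ge\mu|S|$, as required.

Otherwise some column has more than $m/2$ vertices in $S$. Applying expansion to its vertices outside $S\cup N(S)$ shows that there are fewer than $\Lambda$ of them. So this column has more than $m-2\Lambda$ vertices in $S$. Then more than $m-3\Lambda\ge\Lambda$ rows meet both $S$ and its complement. Each of them meets $N(S)$, a contradiction.

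(b) Let $Y$ be a largest set disjoint from $Z$ with $|Y|\le\Lambda/\mu$ and $|N(Y)\setminus Z|\le\mu|Y|/2$. Expansion gives $|Y|\le2|Z|/\mu\le\Lambda/(4\mu)$. Put $C=V(H)\setminus(Y\cup Z)$, and let $S\subseteq C$ be nonempty with $|S|\le|C|/2$. If $|S|\le\Lambda/(2\mu)$, then the maximality of $Y$ gives $|N(S)\cap C|>\mu|S|/2$. Otherwise $|N(S)\cap C|\ge\Lambda/2-2|Z|\ge\Lambda/4$.
\end{proof}

\begin{lemma}\label{collect}
Suppose that every vertex of an $(8,\Lambda)$-expander is occupied and that there are at least $P$ spare pebbles, where $256\le P\le\Lambda$. Then at least $P^{1/8}$ pebbles can be moved to any vertex $w$.
\end{lemma}

\begin{proof}
Choose $i\ge1$ with $16^i\le\sqrt P<16^{i+1}$. Either $8^i$ vertices have a spare pebble, or one vertex has $16^i$ spare pebbles and can send one to each leaf of an $(8,i)$-tree. So we may assume that a set $A$ of $8^i$ vertices has spare pebbles, with all vertices still occupied.

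Let $L$ be the set of leaves of an $(8,i)$-tree at $w$. Suppose that a set $S$ with $|S|<8^i/2$ separates $A$ from $L$. After deleting $S$, the components meeting $A$ and those meeting $L$ form two disjoint sets, each of size more than $8^i/2$. The smaller of these violates expansion. Hence there are $8^i/2$ disjoint paths from $A$ to $L$. Slide a pebble along each of them to the parent of its last vertex.

The level $L_{i-1}$ has now received an average of at least $4$ pebbles per vertex. If a level has average $a\ge4$, then moving all pairs to parents gives the next level an average of at least $8(a-1)/2\ge2a$. So $w$ receives at least $2^{i+1}>P^{1/8}$ pebbles.
\end{proof}

For the rest of the paper put $\lambda=2^{3000}$. We have not tried to optimize this constant.

\begin{lemma}\label{sparse}
Suppose that a distribution on a $(\lambda,\Lambda)$-expander has $x$ pairs and at most $4x$ empty vertices, where $1\le x\le\Lambda/32$. Let $C$ be a core for the set of empty vertices. Then each of the following is possible:
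\begin{enumerate}
\item[(a)] to obtain a spare pebble in $C$, keeping $C$ occupied and emptying at most $x$ vertices;
\item[(b)] to form a batch of size at least $x^{1/9}$, provided that $x\ge\lambda/8$;
\item[(c)] to reach any prescribed vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_i$ be the set of vertices at distance at least $i$ from $C$. We have $|V_1|\le8x<\Lambda$ and $N(V_{i+1})\subseteq V_i$, so $|V_i|\le8x\lambda^{1-i}$. Let $t\ge1$ be least such that $V_{t+1}$ is empty. Then $\lambda^{t-1}\le8x$.

A vertex of $C$ with $y$ pairs has at least $y$ spare pebbles. A vertex at distance $i\ge1$ from $C$ with $y$ pairs can use them to send
\[
\lfloor y/2^{i-1}\rfloor\ge(y-2^{i-1}+1)/2^{t-1}
\]
pebbles to $C$. Since $\sum_{i\ge2}2^{i-1}|V_i|\le x/2$, we can obtain at least $x/2^t$ spare pebbles in $C$. Only vertices outside $C$ that held a pair can be emptied. This proves (a).

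If $x<\lambda/8$, then $t=1$. As $C$ is connected and every other vertex has a neighbor in $C$, one slide proves (c). If $x\ge\lambda/8$, then $2^t\le2(8x)^{1/3000}\le x^{1/9}$. Apply Lemma~\ref{collect} to $C$ with $P=x^{8/9}$. Any vertex of $C$ can receive $x^{1/9}\ge2^t$ pebbles, which proves (b) and (c).
\end{proof}

Now let $H$ be a $(\lambda,m/4)$-expander with $m$ large, and let $j$ be the largest integer with $\lambda^j\le m/4$. By expansion, every ball of radius $j+1$ has at least $m/4$ vertices, and every ball of radius $j+3$ has more than $m/2$. So $H$ has diameter at most $d=2j+6$. Put $s=2^{j+d}=64\cdot8^j$. Since $2^j\le m^{1/3000}$, for large $m$ we have
\begin{equation}\label{sizes}
s^8\le m^{0.01}\qquad\text{and}\qquad(2/\lambda)^j\le m^{-0.99}.
\end{equation}

\begin{lemma}\label{dense}
With this notation, a distribution on $H$ with $x\ge m/128$ pairs can form at least $x/m^{0.01}$ batches of size $s$.
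\end{lemma}

\begin{proof}
Suppose that $1\le i\le j$ and that we have $N\ge x/16^i$ batches of size $2^i$. Each can send a pebble to any one of the $\lambda^i$ leaves of a $(\lambda,i)$-tree at its vertex. Choose each vertex of $H$ independently with probability $\lambda^{-i}$, giving a set $Y$. Each batch can reach $Y$ with probability at least $1/2$.

Let $q\le64^{i+1}$ be a positive integer. Then $\mathbb E(q|Y|)=qm\lambda^{-i}\le N/4$. So for some $Y$, the number of pebbles delivered exceeds $q|Y|$ by at least $N/4$. We can therefore form at least $N/(4q)$ batches of size $q$.

Start with $i=1$ and the $x$ pairs. As long as $2i\le j$, take $q=4^i$. This gives at least $x/16^{2i}$ batches of size $2^{2i}$, so we may replace $i$ by $2i$. When $j/2<i\le j$, take $q=s\le64^{i+1}$. This gives at least $x/(4s\cdot16^j)\ge x/m^{0.01}$ batches of size $s$.
\end{proof}

\begin{theorem}\label{expander}
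There is an absolute constant $m_0$ with the following property. Let $H$ be a $(\lambda,m/4)$-expander of order $m\ge m_0$. Then for every connected graph $G$, every nonzero weight function $W$ on $G$, and every $r\in V(H)$,
\[
\Phi_{W^r}(G\bx H)\le m\,\Phi_W(G).
\]
\end{theorem}

\begin{proof}
Let $D$ have $m(n+e)$ pebbles, so that $2X\ge|Z|+me$. Suppose first that $X\le m/128$. Then $e=0$ and $|W|=1$. We may assume that the target is empty, so $X\ge1$. Lemmas~\ref{core}(a) and~\ref{sparse}(c) show that the target can be reached.

Assume from now on that $X>m/128$. Then
\begin{equation}\label{need}
2e+1\le132X/m .
\end{equation}
Fix a $(\lambda,j)$-tree at $r$. Starting from $r$, keep two random children of each vertex kept, and let $L$ be the set of leaves of the resulting $(2,j)$-tree. By \eqref{sizes}, each vertex of $H$ lies in $L$ with probability at most $m^{-0.99}$. We will apply Lemma~\ref{double} to a suitable outcome of $L$, with batches of size $s$.

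Let the column of $g$ have $x_g$ pairs and $z_g$ empty vertices. Call it \emph{good} if $x_g\ge1$ and $z_g\le4x_g$. The other columns hold at most $|Z|/4\le X/2$ pairs. Call a good column \emph{large} if $x_g\ge\sqrt m$, and \emph{small} otherwise. One of these two kinds holds at least $X/4$ pairs.

\medskip
\noindent\emph{Case 1: the large columns hold at least $X/4$ pairs.}
Each large column can form at least $1+x_g/m^{0.97}$ batches by itself. This follows from Lemma~\ref{dense} if $x_g\ge m/128$. Otherwise it follows from Lemma~\ref{sparse}(b), which puts at least $m^{1/18}$ pebbles on one vertex.

Choose $L$ so that its rows contain at most $2X/m^{0.99}$ vertices of $Z$. Declare a column exceptional if it is large or contains one of these vertices. If there are $\ell$ large columns, then $\zeta\le\ell+2X/m^{0.99}$, while we have at least $\ell+X/(4m^{0.97})$ batches. By \eqref{need}, Lemma~\ref{double} applies.

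\medskip
\noindent\emph{Case 2: the small columns hold at least $X/4$ pairs.}
There are at least $X/(4\sqrt m)$ small columns. Apply Lemma~\ref{sparse}(a) in each of them. Afterwards $G\bx H$ has at most $3X$ empty vertices. Each small column has a connected occupied core with at least $m-8\sqrt m$ vertices and a spare pebble. So for each small column $g$ we can fix a connected set $Q_g\subseteq V(H)$ of $\lceil m^{0.7}\rceil$ vertices such that $\{g\}\times Q_g$ is occupied and holds a spare pebble.

By Markov's inequality, we can choose $L$ so that its rows contain at most $9X/m^{0.99}$ empty vertices and $L\cap Q_g=\emptyset$ for at least half of the small columns. Call these vertices $g$ \emph{sources}. There are at least $X/(8\sqrt m)$ of them.

Put $u=s^8$. We extract disjoint \emph{clusters} from a rooted spanning tree of $G$. While at least $u$ sources remain, take a vertex $v$ farthest from the root whose subtree contains at least $u$ sources. The subtrees of the children of $v$ are its \emph{branches}, and each has fewer than $u$ sources.
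\begin{itemize}
\item If at least $u$ branches contain a source, remove $u$ such branches. Their union is a \emph{star cluster} with center $v$; the center stays in the tree.
\item Otherwise remove the whole subtree of $v$. It is a \emph{connected cluster}.
\end{itemize}
Each step removes at most $u^2$ sources. By \eqref{sizes} we obtain at least $X/m^{0.53}$ clusters. Discard those whose columns contain more than $m^{0.6}$ empty vertices in total. At least $X/m^{0.54}$ clusters remain.

Let $K$ be one of them. Let $Z'\subseteq V(H)$ consist of $L$ and all $h$ such that $K\times\{h\}$ contains an empty vertex. Then $|Z'|\le2m^{0.6}$. A core $C$ for $Z'$ omits at most $4m^{0.6}$ vertices, so it meets $Q_g$ for every source $g\in K$. In each such column, slide the spare pebble within $Q_g$ until it first enters $C$. Now $K\times C$ is fully occupied and has a spare pebble in the column of each source.

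If $K$ is a connected cluster, then $K\times C$ induces an $(8,m/16)$-expander by Lemma~\ref{core}. Lemma~\ref{collect} puts $u^{1/8}=s$ pebbles on one of its vertices. If $K$ is a star cluster with center $v$, fix $h\in C$. Each of its $u$ branches, multiplied by $C$, is connected and occupied and holds a spare pebble. So each can slide a pebble to $(v,h)$. In both cases we obtain a batch, which we set aside.

These moves take pebbles only from the columns of $K$, and never from a row of $L$. They can therefore be made for all the clusters. We obtain at least $X/m^{0.54}$ batches, while at most $\zeta\le9X/m^{0.99}$ columns have an empty vertex in a row of $L$. By \eqref{need}, Lemma~\ref{double} applies.
\end{proof}

\section{Corollaries}

\begin{definition}
A graph $H$ is \emph{universal} if $\Phi_{W^r}(G\bx H)\le|H|\,\Phi_W(G)$ for every connected graph $G$, every nonzero weight function $W$ on $G$, and every $r\in V(H)$.
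\end{definition}

Theorems~\ref{connected} and~\ref{expander} each give a sufficient condition for universality. At least $|H|$ pebbles are needed to guarantee reaching any given vertex of $H$. So a universal graph satisfies the product inequality conjectured in~\cite{hhh} whenever the weight function on $H$ is a single pebble. Taking $|W|=1$ as well gives Graham's inequality.

\begin{corollary}\label{main}
If $H$ is universal, then $\pi(G\bx H)\le\pi(G)\pi(H)$ for every connected graph $G$. Under the hypotheses of Theorem~\ref{connected},
\[
\pi(G\bx H)\le nm+2^{d+8}\bigl(\pi(G)-n\bigr).
\]
\end{corollary}

The factor $2^{d+8}$ cannot be replaced by anything smaller than $2^d$ when $H$ has diameter exactly $d$. Indeed, if $G$ is a path, then $\pi(G)=2^{n-1}$ and $\pi(G\bx H)\ge2^{n-1+d}$, and we may let $n\to\infty$.

\begin{corollary}\label{classes}
There are absolute constants $c$, $\varepsilon>0$ and $\Delta_0$ such that the following graphs of order $m$ are universal, and hence satisfy Graham's inequality with every connected graph:
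\begin{enumerate}
\item the binomial random graph with edge probability $p\ge c\ln m/m$, with probability tending to $1$; in particular, almost every graph;
\item every $\Delta$-regular graph with $\Delta\ge1$ whose eigenvalues, apart from one equal to $\Delta$, have absolute value at most $\varepsilon\Delta$, if $m$ is large;
\item almost every $\Delta$-regular graph, for each fixed $\Delta\ge\Delta_0$;
\item every graph of connectivity at least $4m/\log_2m$, if $m$ is large.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that a set $S$ with $t=|S|\le m/2$ has $|N(S)|<\min\{\lambda t,m/4\}$. Then $R=V(H)\setminus(S\cup N(S))$ has more than $m/4$ vertices and sends no edge to $S$.

In the random graph, the probability that such a set exists is at most
\[
\sum_{t\ge1}m^t(m+1)^{\lambda t}\exp(-ptm/4),
\]
which tends to $0$ for $c=5(\lambda+1)$. Item 1 follows from Theorem~\ref{expander}.

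For item 2, the standard eigenvalue bound for two sets with no edge between them~\cite{ha} gives $|S||R|\le\varepsilon^2(m-|S|)(m-|R|)$. Hence $t+|N(S)|\ge t/(4\varepsilon^2)$, a contradiction if $4\varepsilon^2\le1/(\lambda+1)$. So Theorem~\ref{expander} applies again.

Friedman~\cite{fr} proved that, for fixed $\Delta\ge3$, the nontrivial eigenvalues of almost every $\Delta$-regular graph have absolute value at most $2\sqrt{\Delta-1}+1$. Thus item 2 implies item 3.

A $k$-connected graph of diameter $d$ has at least $k(d-1)+2$ vertices. In item 4 we therefore have $d\le1+\frac14\log_2m$ and $2^{3d+16}\le2^{19}m^{3/4}$. For large $m$, Theorem~\ref{connected} applies.
\end{proof}

Because the other factor is unrestricted, the inequality can be iterated, with no limit on the number of factors.

\begin{corollary}
If $H_1,\dots,H_t$ are universal and $G$ is connected, then
\[
\pi(G\bx H_1\bx\cdots\bx H_t)\le\pi(G)\,|H_1|\cdots|H_t| .
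\]
In particular, the product of a Class 0 graph with any number of universal graphs is Class 0.
\end{corollary}

\section{Conjectures}

Taking $G$ to be a single vertex shows that a universal graph is Class 0. The connectivity required in Theorem~\ref{connected} must therefore be at least of order $2^d/d$; see~\cite{chkt}. Our exponent $3d$ comes from the cube in Lemma~\ref{gather}. We conjecture that connectivity $O(2^d)$ is enough.

Universality is stronger than Graham's inequality, since it has $|H|$ in place of $\pi(H)$. We conjecture that, for some absolute constant $c$, inequality \eqref{graham} holds for all $G$ whenever $H$ has diameter $d$ and minimum degree at least $2^{cd}$. Such a graph may have cut vertices, so a proof would have to use $\pi(H)$ itself.

Both of our theorems concern graphs for which $2^d$ is a small power of the order. For hypercubes the two quantities are equal, and the estimates above leave no room to form batches. We leave open whether all sufficiently large hypercubes are universal.

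\end{document}
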